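\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the diffusive limit for\\
self-repelling Brownian polymers in $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{self-repelling Brownian polymer} (SRBP) is a diffusion driven down the gradient of its own smoothed occupation measure. Horv\'ath, T\'oth and Vet\H o proved that in $d\ge3$, started from the stationary Gaussian environment, it obeys a central limit theorem in probability with respect to that environment.

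We give a short, self-contained proof of their theorem. The corrector is written down explicitly, by means of an exponential series, and the martingale approximation is read off from It\^o's formula. No Fock space, resolvent, domain of a generator or abstract Kipnis--Varadhan theorem is needed. Both bounds on the limiting variance follow from the formula for the corrector, and the lower one turns out to be strict.
\end{abstract}

\section{Introduction and background}

A random motion is called \emph{self-repelling} if it is driven away from places where it has already spent much time. The standard lattice example is the myopic, or `true', self-avoiding walk of Amit, Parisi and Peliti \cite{APP}. Its continuum relative, the SRBP, goes back to \cite{NRW,DR}. It solves
\[
\dd X(t)=\dd B(t)-\Big(\int_0^t\nabla V(X(t)-X(s))\,\dd s\Big)\dd t,
\]
where $B$ is a Brownian motion in $\R^d$ and $V$ is a smooth, positive definite bump function. The behaviour predicted for both models depends on the dimension.
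\begin{itemize}
\item[--] In $d=1$ the displacement should be of order $t^{2/3}$. See \cite{T95,TW} for a lattice model and its scaling limit, and \cite{TTV} for superdiffusive bounds on the SRBP.
\item[--] In $d=2$ a logarithmic correction to $t^{1/2}$ is expected. Bounds are proved in \cite{TV}, and an invariance principle at weak coupling in \cite{CG}.
\item[--] In $d\ge3$ the scaling should be diffusive, with a Brownian limit.
\end{itemize}

Horv\'ath, T\'oth and Vet\H o \cite{HTV09,HTV12} confirmed the last prediction for the SRBP in a stationary regime. They represent the generator of the environment process on Fock space, verify the graded sector condition of \cite{SVY}, and apply a non-reversible version of the Kipnis--Varadhan theorem \cite{KV}. A similar scheme was used for Gaussian drifts in \cite{KO}. The shortest route known to us replaces the theorem of \cite{SVY} by the relaxed sector condition of \cite{RSC}. It still needs the Fock space computation, a common core for the generator and its adjoint, a resolvent convergence argument, the Kipnis--Varadhan theorem, and separate proofs of the two variance bounds.

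Here is the present argument in plain words. By time reversal, the time integral of a divergence is the difference of a forward and a backward It\^o integral, so it is small when the vector field is small. It is then enough to solve approximately an equation $(I-K)\chi=\psi$, where $K$ is a skew-symmetric operator on gradients of polynomials. In $d\ge3$ the norm of $K$ in degree $n$ is $O(\sqrt n)$. Thus the series for $e^{sK}\psi$ converges for every $s$, its norm does not depend on $s$, and the solution is
\[
\chi=\int_0^\infty e^{-s}e^{sK}\psi\,\dd s .
\]

The ingredients have the following origins. The stationary measure and its time reversal symmetry are from \cite{TTV,HTV09}. We rederive them by the familiar device of reversing a Girsanov density (see \cite{DZZ} for a recent use). Forward and backward integrals are used as in \cite{LZ,FPS}. Lemma~\ref{l:key} is a dual form of the estimate by which \cite{HTV09} checks the graded sector condition; we prove it differently, by integrating along rays. The operator $K$ is a version of the operator $S^{-1/2}AS^{-1/2}$ of \cite{RSC}, placed on gradient fields as in \cite{T25}. Approximating a function by the range of the generator in a dual norm is an idea of \cite{Var,LY}. Summing the exponential series is Nelson's method of analytic vectors \cite{Nel}, and a related resummation for incompressible flows appears in \cite{AM}. Our contribution is the explicit corrector for the SRBP and the direct passage from it to the theorem. Only textbook facts about Gaussian measures, stochastic calculus and ergodic averages are used without proof.

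Section~\ref{s:setup} states the results. Section~\ref{s:spaces} constructs $K$ and proves stationarity. Section~\ref{s:add} treats time integrals of divergences, and Section~\ref{s:proof} proves the CLT.

\section{Formal setup and results}\label{s:setup}

\subsection{The stationary measure}

Let $d\ge3$. Let $V:\R^d\to\R$ be smooth, integrable, spherically symmetric and not identically zero, with
\[
\wh V(p):=(2\pi)^{-d/2}\int e^{ip\cdot x}V(x)\,\dd x\ge0 .
\]
Then $\wh V$ is continuous and bounded and has finite moments of all orders, so all derivatives of $V$ are bounded. Put
\[
\mu(\dd p):=(2\pi)^{-d/2}|p|^{-2}\wh V(p)\,\dd p,
\qquad
C(x):=\int e^{ip\cdot x}\mu(\dd p).
\]
The measure $\mu$ is finite because $d\ge3$. We have $-\Delta C=V$, and $C$ and all its derivatives vanish at infinity.

Let $\Omega$ be the space of smooth functions $\omega:\R^d\to\R$ which, with all their derivatives, grow more slowly than any positive power of $|x|$. It carries the centred Gaussian measure $\pi$ with covariance $C(x-y)$. This measure is invariant under $\omega\mapsto-\omega$ and under the shifts $\tau_x\omega:=\omega(x+\cdot)$.

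\subsection{Processes}

Given $\omega\in\Omega$ and a standard Brownian motion $B$, the SRBP with initial profile $\omega$ is defined by
\begin{equation}\label{sde}
\begin{aligned}
\zeta(t,x)&=\omega(x)+\int_0^tV(x-X(s))\,\dd s,\\
X(t)&=B(t)-\int_0^t\nabla\zeta(s,X(s))\,\dd s .
\end{aligned}
\end{equation}
On bounded time intervals the drift is locally Lipschitz in the path and grows at most linearly. So there is a unique global solution for every continuous path $B$. We write $\bP_\omega$ for the law with $\omega$ fixed, and $\bP$, $\bE$ when $\omega$ has law $\pi$ and is independent of $B$. In terms of the environment seen from the particle, $\eta(t):=\tau_{X(t)}\zeta(t,\cdot)$,
\begin{equation}\label{displ}
X(t)=B(t)+\int_0^t\varphi(\eta(s))\,\dd s,
\qquad \varphi(\omega):=-(\nabla\omega)(0).
\end{equation}

\subsection{Results}

\begin{theorem}\label{t:erg}
Under $\bP$ the process $\eta$ is stationary and ergodic: for $f\in\cL^1(\pi)$, the averages $t^{-1}\int_0^tf(\eta(s))\,\dd s$ converge almost surely to $\int f\,\dd\pi$.
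\end{theorem}

The main result is the following.

\begin{theorem}\label{t:clt}
Let $d\ge3$ and $\rho^2:=d^{-1}\int|p|^{-2}\wh V(p)\,\dd p$.

\noindent(i) The limit $\sigma^2:=d^{-1}\lim_{t\to\infty}t^{-1}\bE|X(t)|^2$ exists, and
\[
1<\sigma^2\le1+4C(0)/d\le1+\rho^2 .
\]
(ii) As $N\to\infty$, the finite dimensional distributions of
$X_N(t):=X(Nt)/(\sigma\sqrt N)$ under $\bP_\omega$ converge, in $\pi$-probability, to those of a standard Brownian motion in $\R^d$.
\end{theorem}

\noindent{\bf Remark.}
These are Theorems 1 and 2 of \cite{HTV09}, where the bounds are stated as $1\le\sigma^2\le1+\rho^2$. The strict inequality $\sigma^2>1$ was anticipated in \cite[Section~1.1]{CG}. The last inequality in (i) holds simply because $\rho^2=(2\pi)^{d/2}C(0)/d$.

\section{Spaces and operators}\label{s:spaces}

\subsection{Spaces}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of both $\cL^2(\pi)$ and $\cL^2(\pi;\R^d)$.

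A \emph{linear form} $\xi$ is a finite linear combination of evaluations $\omega\mapsto\partial^\alpha\omega(x)$. It can be applied to any smooth function. With $\wh\xi(p):=\xi(x\mapsto e^{ip\cdot x})$,
\begin{equation}\label{linear}
\|\xi\|^2=\int|\wh\xi|^2\,\dd\mu,
\qquad
\xi(\tau_x\partial_lC)=\int ip_l\,e^{ip\cdot x}\,\wh\xi(p)\,\mu(\dd p).
\end{equation}
As $\wh\xi$ is analytic, $\|\xi\|=0$ only if $\xi=0$.

Let $\cP_n$ be the space of polynomials of degree at most $n$ in linear forms. The union $\cP:=\bigcup_n\cP_n$ is dense in $\cL^2(\pi)$. By Gram--Schmidt, each $w\in\cP_n$ can be written as $q(\xi_1,\dots,\xi_k)$, with $q$ a polynomial of degree at most $n$ and $\xi_j$ orthonormal linear forms. Expanding $q$ in Hermite polynomials gives two standard facts \cite{Jan}. First,
\begin{equation}\label{hermite}
\sum_j\|(\partial_jq)(\xi_1,\dots,\xi_k)\|^2\le n\|w\|^2 .
\end{equation}
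Second, for each $n$, every element of $\cP$ is the sum of an element of $\cP_n$ and an element of $\cP$ orthogonal to $\cP_n$.

\subsection{Operators}

The shifts $T_xu:=u\circ\tau_x$ form a strongly continuous unitary group on $\cL^2(\pi)$. For $u\in\cP$ and smooth $h$ put
\[
\nabla_lu:=\frac{\partial}{\partial x_l}T_xu\Big|_{x=0},
\qquad
\Delta:=\sum_l\nabla_l^2,
\qquad
D_hu(\omega):=\frac{\dd}{\dd\varepsilon}u(\omega+\varepsilon h)\Big|_{\varepsilon=0}.
\]
These operators preserve each $\cP_n$, and $\nabla_l$ is skew-symmetric. From the definitions,
\begin{equation}\label{comm}
D_hT_x=T_xD_{\tau_xh},
\qquad\text{hence}\qquad
D_h\nabla_l=\nabla_lD_h+D_{\partial_lh}.
\end{equation}

Let $D_l:=D_{\partial_lC}$ and $Du:=(D_1u,\dots,D_du)$. Define $A:\cP_n\to\cP_{n+1}$ by
\[
Au:=\varphi\cdot\nabla u+D_Vu .
\]
The covariance of $\varphi_l$ and $\omega(x)$ is $\partial_lC(x)$, so Gaussian integration by parts reads $\la\varphi_lu,v\ra=\la D_lu,v\ra+\la u,D_lv\ra$. Also, \eqref{comm} and $-\Delta C=V$ give $D_V=\sum_l(\nabla_lD_l-D_l\nabla_l)$. Together these yield
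\begin{equation}\label{skew}
\la Au,v\ra=\la\nabla u,Dv\ra-\la Du,\nabla v\ra,\qquad u,v\in\cP .
\end{equation}

The next lemma is the main estimate. It is proved by moving the perturbation $\partial_lC$ off to infinity, where it has no effect.

\begin{lemma}\label{l:key}
There is $c<\infty$ such that $\|Du\|\le c\sqrt n\,\|\nabla u\|$ for all $n$ and all $u\in\cP_n$.
\end{lemma}

\begin{proof}
Fix $l$ and put $h_x:=\tau_x\partial_lC$. Since $\wh V$ is integrable and bounded, \eqref{linear} and the Cauchy--Schwarz and Plancherel theorems give a constant $c_1$ such that, for every linear form $\xi$,
\[
\sup_x\xi(h_x)^2+\int\xi(h_x)^2\,\dd x\le c_1\|\xi\|^2 .
\]
Moreover $\xi(h_x)\to0$ as $|x|\to\infty$. For $w=q(\xi_1,\dots,\xi_k)\in\cP_n$ as above,
\[
D_{h_x}w=\sum_j(\partial_jq)(\xi_1,\dots,\xi_k)\,\xi_j(h_x).
\]
For fixed $\omega$, this is the value at $h_x$ of a linear form with squared norm $\sum_j(\partial_jq)^2$. Integrating over $\omega$ and using \eqref{hermite}, we get
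\begin{equation}\label{twonorms}
\sup_x\|D_{h_x}w\|^2+\int\|D_{h_x}w\|^2\,\dd x\le c_1n\|w\|^2 .
\end{equation}
Clearly also $\|D_{h_x}w\|\to0$ as $|x|\to\infty$.

Now consider $x\mapsto D_lT_xu$. By \eqref{comm}, this function has norm $\|D_{h_x}u\|$, which vanishes at infinity, and its gradient $D_lT_x\nabla u$ has norm $g(x):=\|D_{h_x}\nabla u\|$. Hence $\|D_lu\|\le\int_0^\infty g(r\theta)\,\dd r$ for every unit vector $\theta$. Averaging over $\theta$,
\[
\|D_lu\|\le\frac1{|S^{d-1}|}\int_{\R^d}|x|^{1-d}g(x)\,\dd x .
\]
By \eqref{twonorms}, the $\cL^\infty$ and $\cL^2$ norms of $g$ are at most $\sqrt{c_1n}\,\|\nabla u\|$. The function $|x|^{1-d}$ is integrable in the unit ball and, \emph{because $d\ge3$}, square integrable outside it. The lemma follows.
\end{proof}

For $f\in\cL^2(\pi)$ and $F\in\cL^2(\pi;\R^d)$ we write $f=\nabla^*F$ if
\[
\la f,v\ra=\la F,\nabla v\ra\qquad\text{for all }v\in\cP .
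\]
Let $\cG_n$ be the closure of $\nabla\cP_n$ in $\cL^2(\pi;\R^d)$, and $\cG:=\bigcup_n\cG_n$.

Suppose that $f\in\cP_n$ and $|\la f,v\ra|\le a\|\nabla v\|$ for all $v\in\cP_n$. Then $f=\nabla^*F$ for some $F\in\cG_n$ with $\|F\|\le a$. Indeed, the Riesz theorem provides $F$ satisfying the identity for $v\in\cP_n$. If $v\in\cP$ is orthogonal to $\cP_n$, both sides vanish, since $\la\nabla w,\nabla v\ra=-\la\Delta w,v\ra=0$ for $w\in\cP_n$. Note that $f$ determines $F$ uniquely in $\cG$. We apply this observation twice.

\emph{The drift.} For $v=\text{const}+\xi\in\cP_1$, \eqref{linear} gives $\la\varphi_l,v\ra=\int ip_l\wh\xi\,\dd\mu$ and $\|\nabla v\|^2=\int|p|^2|\wh\xi|^2\,\dd\mu$. By symmetry $\int p_l^2|p|^{-2}\,\dd\mu=C(0)/d$. So Cauchy--Schwarz and $\varphi_l\ne0$ give
\begin{equation}\label{psi}
\varphi_l=\nabla^*\psi_l,\qquad \psi_l\in\cG_1,\qquad 0<\|\psi_l\|^2\le C(0)/d .
\end{equation}

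\emph{The operator $K$.} For $u\in\cP_n$ and $v\in\cP_{n+1}$, \eqref{skew} and Lemma~\ref{l:key} give $|\la2Au,v\ra|\le4c\sqrt{n+1}\,\|\nabla u\|\,\|\nabla v\|$. Hence $2Au=\nabla^*(K\nabla u)$ for a unique $K\nabla u\in\cG_{n+1}$, which depends linearly on $\nabla u$. Extending by continuity on each $\cG_n$, we obtain a linear map $K:\cG\to\cG$ with
\begin{equation}\label{K}
K\cG_n\subset\cG_{n+1},
\qquad
\|KF\|\le4c\sqrt{n+1}\,\|F\|\quad(F\in\cG_n).
\end{equation}
By \eqref{skew}, $K$ is skew-symmetric. By construction,
\begin{equation}\label{divform}
-(\Delta+2A)u=\nabla^*\big((I-K)\nabla u\big),\qquad u\in\cP .
\end{equation}

\subsection{Yaglom reversibility and stationarity}

\begin{lemma}\label{l:rev}
Fix $t>0$ and put $\wt\eta(s):=-\eta(t-s)$, $\wt B(s):=B(t-s)-B(t)$. Under $\bP$, the pairs $(\wt\eta,\wt B)$ and $(\eta,B)$ have the same law on $[0,t]$.
\end{lemma}

\begin{proof}
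Regard $\zeta$, $\eta$, the drift $b(s):=-\nabla\zeta(s,X(s))$ and $B=X-\int_0^\cdot b\,\dd s$ as functions of the pair $(\omega,X)$, where $X$ is any continuous path on $[0,t]$ starting at $0$. Let $\bQ$ be the product of $\pi$ and Wiener measure. For fixed $\omega$ the drift grows at most linearly, so Girsanov's theorem applies \cite[Corollary~3.5.16]{KS}. Thus the law of $(\omega,X)$ under $\bP$ is $Z\bQ$, where
\[
Z=\exp\Big(\int_0^tb\cdot\dd X-\frac12\int_0^t|b|^2\,\dd s\Big).
\]
Define $R(\omega,X):=\big(-\eta(t),\,X(t-\cdot)-X(t)\big)$. Substitution in \eqref{sde} shows that $R$ turns $\zeta(s,x)$ into $-\zeta(t-s,X(t)+x)$. It therefore turns $b(s)$ into $-b(t-s)$ and $(\eta,B)$ into $(\wt\eta,\wt B)$. We must show that $R$ preserves $Z\bQ$. Put
\[
L:=-\int_0^t\Delta\zeta(s,X(s))\,\dd s .
\]

First fix $X$. The Gaussian variable $\gamma:=-\int_0^t\Delta\omega(X(s))\,\dd s$ has covariance $\int_0^tV(x-X(s))\,\dd s=\zeta(t,x)-\omega(x)$ with $\omega(x)$. Its variance is $-\int_0^t\int_0^t\Delta V(X(s)-X(r))\,\dd r\,\dd s$, so $L=\gamma+\frac12\Var\gamma$. By the Cameron--Martin formula \cite[Chapter~14]{Jan}, weighting $\pi$ by $e^{-L}$ shifts the field by minus that covariance. Under $e^{-L}\pi$, therefore, $\zeta(t,\cdot)$ has law $\pi$, and so does $-\eta(t)$. Since reversal preserves Wiener measure, $R$ maps $e^{-L}\bQ$ to $\bQ$. In particular, composition with $R$ preserves convergence in $\bQ$-probability.

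Next, $R$ leaves $\int_0^t|b|^2\,\dd s$ unchanged, and turns left-point Riemann sums for $\int_0^tb\cdot\dd X$ into right-point sums. Right-point minus left-point sums converge to the covariation $\sum_l[b_l,X_l]_t$, which equals $L$ by It\^o's formula. Hence $Z\circ R=Ze^L$. So $Z\bQ=(Z\circ R)\,e^{-L}\bQ$, and $R$ maps this measure to $Z\bQ$.
\end{proof}

In particular $\eta(t)=-\wt\eta(0)$ has law $\pi$. By uniqueness in \eqref{sde}, $\eta(t+\cdot)$ is built from $\eta(t)$ and $B(t+\cdot)-B(t)$ just as $\eta$ is built from $\omega$ and $B$. Thus $\eta$ is a stationary Markov process.

\section{Additive functionals, ergodicity}\label{s:add}

For $F\in\cL^2(\pi;\R^d)$ and fixed $t$, define the forward and backward integrals
\[
M_t(F):=\int_0^tF(\eta(s))\cdot\dd B(s),
\qquad
M^*_t(F):=-\int_0^tF(-\wt\eta(s))\cdot\dd\wt B(s).
\]
By Lemma~\ref{l:rev} both are It\^o integrals, and both have $\cL^2(\bP)$ norm $\sqrt t\,\|F\|$.

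Apply It\^o's formula to the variables $\partial^\alpha\zeta(t,X(t)+x)$. At $y=X(t)+x$, the time derivative of $\partial^\alpha\zeta(t,y)$ is $\partial^\alpha V(x)$. So for $u\in\cP$,
\begin{equation}\label{ito}
u(\eta(t))-u(\eta(0))=M_t(\nabla u)+\frac12\int_0^t(\Delta+2A)u(\eta(s))\,\dd s .
\end{equation}

\begin{lemma}\label{l:fb}
If $f=\nabla^*F$, then $\int_0^tf(\eta(s))\,\dd s=M_t(F)-M_t^*(F)$. In particular,
\[
\Big\|\int_0^tf(\eta(s))\,\dd s\Big\|_{\cL^2(\bP)}\le2\sqrt t\,\|F\| .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of all pairs $(f,F)$ in $\cL^2(\pi)\times\cL^2(\pi;\R^d)$ for which the asserted identity holds. It is a closed linear subspace.

If $F\in\cP^d$, then $M_t(F)$ and $M_t^*(F)$ are the limits of the left-point and right-point Riemann sums of $F(\eta)$ against $B$. So by \eqref{ito},
\[
M_t^*(F)-M_t(F)=\sum_l[F_l(\eta),B_l]_t=\int_0^t\sum_l\nabla_lF_l(\eta(s))\,\dd s .
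\]
That is, $(-\sum_l\nabla_lF_l,F)\in\Gamma$.

The general case follows by mollification. For $\theta\in C_c^\infty(\R^d)$ write $T_\theta:=\int\theta(x)T_x\,\dd x$. Applying the previous case to $T_xF$ and integrating against $\theta$ gives $(\sum_lT_{\partial_l\theta}F_l,\,T_\theta F)\in\Gamma$ for $F\in\cP^d$. By density this holds for all $F\in\cL^2(\pi;\R^d)$. If $f=\nabla^*F$, then $\sum_lT_{\partial_l\theta}F_l=T_\theta f$, as one sees by pairing with $v\in\cP$ and integrating by parts in $x$. Now let $\theta$ run through an approximate identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:erg}]
Stationarity has been shown, so the averages converge almost surely by Birkhoff's theorem. It remains to identify the limit.

The derivatives of $C$ vanish at infinity. By Wick's formula and density, $\la g,T_xv\ra\to\la g,1\ra\la v,1\ra$ as $|x|\to\infty$, for $g\in\cL^2(\pi)$ and $v\in\cP$. If $g$ is orthogonal to all the functions $\nabla_lv$, then $\la g,T_xv\ra$ does not depend on $x$, and so $g$ is constant. Hence the constants and the functions $\nabla_lv$ span a dense subspace of $\cL^2(\pi)$, and therefore of $\cL^1(\pi)$. By Lemma~\ref{l:fb}, the time averages of $\nabla_lv$ tend to $0$ in $\cL^2(\bP)$. Time averaging is a contraction from $\cL^1(\pi)$ to $\cL^1(\bP)$, so the limit is $\int f\,\dd\pi$ for every $f\in\cL^1(\pi)$.
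\end{proof}

\section{Proof of the CLT}\label{s:proof}

\subsection{The corrector}

\begin{lemma}\label{l:corr}
For every $\psi\in\cG_1$ there are $\chi\in\cL^2(\pi;\R^d)$ with $\|\chi\|\le\|\psi\|$ and polynomials $u_j\in\cP$ such that
\[
\nabla u_j\to\chi,\qquad (I-K)\nabla u_j\to\psi .
\]
\end{lemma}

\begin{proof}
By \eqref{K}, $\|K^k\psi\|\le(4c)^k\sqrt{(k+1)!}\,\|\psi\|$. Hence the power series
\[
\Psi(s):=\sum_{k\ge0}\frac{s^k}{k!}K^k\psi
\]
has infinite radius of convergence. Its partial sums $\Psi_m$ take values in $\cG_{m+1}$ and satisfy $K\Psi_m=\Psi_{m+1}'$. By skew-symmetry, $\la\Psi,\Psi'\ra=\lim_m\la\Psi_m,K\Psi_m\ra=0$. So $\|\Psi(s)\|=\|\psi\|$ for all $s$, and
\[
\chi:=\int_0^\infty e^{-s}\Psi(s)\,\dd s
\]
has norm at most $\|\psi\|$. Put $F_{m,r}:=\int_0^re^{-s}\Psi_m(s)\,\dd s\in\cG_{m+1}$. As $m\to\infty$,
\[
(I-K)F_{m,r}\to\int_0^re^{-s}\big(\Psi(s)-\Psi'(s)\big)\,\dd s=\psi-e^{-r}\Psi(r).
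\]
Letting $m\to\infty$ and then $r\to\infty$, we get $F_{m,r}\to\chi$ and $(I-K)F_{m,r}\to\psi$. Since $K$ is bounded on $\cG_{m+1}$, we may replace $F_{m,r}$ by a sufficiently close element of $\nabla\cP_{m+1}$.
\end{proof}

Fix $l$ and apply the lemma to $\psi_l$, obtaining $\chi_l$ and $u_j$. By \eqref{psi} and \eqref{divform},
\[
\varphi_l+(\Delta+2A)u_j=\nabla^*\big(\psi_l-(I-K)\nabla u_j\big).
\]
Integrate this along the path of $\eta$. Using \eqref{ito} on the left and Lemma~\ref{l:fb} on the right,
\begin{multline*}
\frac1{2\sqrt t}\Big\|\int_0^t\varphi_l(\eta(s))\,\dd s-2M_t(\chi_l)\Big\|_{\cL^2(\bP)}\\
\le\|\psi_l-(I-K)\nabla u_j\|+\|\nabla u_j-\chi_l\|+\frac{2\|u_j\|}{\sqrt t}.
\end{multline*}
Let $t\to\infty$ and then $j\to\infty$. Define the martingale $Y$ by $Y_l(t):=M_t(e_l+2\chi_l)$, where $e_l$ is the $l$-th unit vector. In view of \eqref{displ}, we have proved that
\begin{equation}\label{approx}
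\lim_{t\to\infty}t^{-1}\bE|X(t)-Y(t)|^2=0 .
\end{equation}

\subsection{Diffusive bounds}

By \eqref{approx} and the It\^o isometry,
\[
\lim_{t\to\infty}t^{-1}\bE\big(X_k(t)X_l(t)\big)=\la e_k+2\chi_k,\,e_l+2\chi_l\ra .
\]
The law of $X$ under $\bP$ is invariant under orthogonal maps, so this matrix is $\sigma^2I$ for some $\sigma^2$. Being a limit of gradients, $\chi_l$ has mean zero. Hence, by Lemma~\ref{l:corr} and \eqref{psi},
\[
\sigma^2=1+4\|\chi_l\|^2\le1+4C(0)/d .
\]
Finally $\chi_l\ne0$, because
\[
0<\|\psi_l\|^2=\lim_j\la(I-K)\nabla u_j,\psi_l\ra=\la\chi_l,(I+K)\psi_l\ra .
\]
This proves Theorem~\ref{t:clt}(i).

\subsection{Finite dimensional distributions}

The martingale CLT \cite[Theorem~7.1.4]{EK} states that continuous martingales in $\R^d$, started at $0$, converge in law to standard Brownian motion if their covariation matrices converge in probability to $tI$ for each $t$.

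For $\pi$-almost every $\omega$, the process $Y$ is a continuous martingale under $\bP_\omega$. By Theorem~\ref{t:erg}, $\bP_\omega$-almost surely
\[
\frac1t[Y_k,Y_l]_t=\frac1t\int_0^t\big((e_k+2\chi_k)\cdot(e_l+2\chi_l)\big)(\eta(s))\,\dd s\to\sigma^2\delta_{kl}.
\]
So for $\pi$-almost every $\omega$, the process $Y_N(t):=Y(Nt)/(\sigma\sqrt N)$ converges in law under $\bP_\omega$ to standard Brownian motion.

Fix times $t_1,\dots,t_r$. The bounded Lipschitz distance between the $\bP_\omega$-laws of $(X_N(t_i))_{i\le r}$ and $(Y_N(t_i))_{i\le r}$ is at most $\sum_i\bE_\omega|X_N(t_i)-Y_N(t_i)|$. By \eqref{approx}, this tends to $0$ in $\cL^1(\pi)$. This proves Theorem~\ref{t:clt}(ii). \qed

\begin{thebibliography}{99}\small

\bibitem{APP} D.~Amit, G.~Parisi, L.~Peliti: Asymptotic behavior of the `true' self-avoiding walk. \emph{Phys. Rev. B} {\bf 27} (1983), 1635--1645.

\bibitem{AM} M.~Avellaneda, A.~J.~Majda: An integral representation and bounds on the effective diffusivity in passive advection by laminar and turbulent flows. \emph{Comm. Math. Phys.} {\bf 138} (1991), 339--391.

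\bibitem{CG} G.~Cannizzaro, H.~Giles: An invariance principle for the 2d weakly self-repelling Brownian polymer. arXiv:2403.06730.

\bibitem{DZZ} J.~Duan, A.~Zhang, J.~Zimmer: Entropy production and reversibility criteria for stochastic evolution equations. arXiv:2608.11059.

\bibitem{DR} R.~Durrett, L.~C.~G.~Rogers: Asymptotic behavior of Brownian polymers. \emph{Probab. Theory Related Fields} {\bf 92} (1992), 337--349.

\bibitem{EK} S.~N.~Ethier, T.~G.~Kurtz: \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FPS} H.~F\"ollmer, P.~Protter, A.~N.~Shiryaev: Quadratic covariation and an extension of It\^o's formula. \emph{Bernoulli} {\bf 1} (1995), 149--169.

\bibitem{HTV09} I.~Horv\'ath, B.~T\'oth, B.~Vet\H o: Diffusive limit for self-repelling Brownian polymers in $d\ge3$. arXiv:0912.5174.

\bibitem{HTV12} I.~Horv\'ath, B.~T\'oth, B.~Vet\H o: Diffusive limits for ``true'' (or myopic) self-avoiding random walks and self-repellent Brownian polymers in $d\ge3$. \emph{Probab. Theory Related Fields} {\bf 153} (2012), 691--726.

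\bibitem{RSC} I.~Horv\'ath, B.~T\'oth, B.~Vet\H o: Relaxed sector condition. arXiv:1202.5915.

\bibitem{Jan} S.~Janson: \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KS} I.~Karatzas, S.~E.~Shreve: \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{KV} C.~Kipnis, S.~R.~S.~Varadhan: Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} {\bf 104} (1986), 1--19.

\bibitem{KO} T.~Komorowski, S.~Olla: On the sector condition and homogenization of diffusions with a Gaussian drift. \emph{J. Funct. Anal.} {\bf 197} (2003), 179--211.

\bibitem{LY} C.~Landim, H.-T.~Yau: Fluctuation-dissipation equation of asymmetric simple exclusion processes. \emph{Probab. Theory Related Fields} {\bf 108} (1997), 321--356.

\bibitem{LZ} T.~J.~Lyons, W.~Zheng: A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} {\bf 157--158} (1988), 249--271.

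\bibitem{Nel} E.~Nelson: Analytic vectors. \emph{Ann. of Math.} {\bf 70} (1959), 572--615.

\bibitem{NRW} J.~R.~Norris, L.~C.~G.~Rogers, D.~Williams: Self-avoiding random walk: a Brownian motion model with local time drift. \emph{Probab. Theory Related Fields} {\bf 74} (1987), 271--287.

\bibitem{SVY} S.~Sethuraman, S.~R.~S.~Varadhan, H.-T.~Yau: Diffusive limit of a tagged particle in asymmetric simple exclusion processes. \emph{Comm. Pure Appl. Math.} {\bf 53} (2000), 972--1006.

\bibitem{TTV} P.~Tarr\`es, B.~T\'oth, B.~Valk\'o: Diffusivity bounds for 1D Brownian polymers. \emph{Ann. Probab.} {\bf 40} (2012), 695--713.

\bibitem{T95} B.~T\'oth: The ``true'' self-avoiding walk with bond repulsion on $\mathbb Z$: limit theorems. \emph{Ann. Probab.} {\bf 23} (1995), 1523--1556.

\bibitem{T25} B.~T\'oth: Central limit theorem for random walks in divergence free random drift field -- revisited. arXiv:2501.00897.

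\bibitem{TV} B.~T\'oth, B.~Valk\'o: Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$. \emph{J. Stat. Phys.} {\bf 147} (2012), 113--131.

\bibitem{TW} B.~T\'oth, W.~Werner: The true self-repelling motion. \emph{Probab. Theory Related Fields} {\bf 111} (1998), 375--452.

\bibitem{Var} S.~R.~S.~Varadhan: Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 31} (1995), 273--285.

\end{thebibliography}

\end{document}
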